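\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fq}{\mathbb{F}_{q}}
\newcommand{\fqx}{\mathbb{F}_{q}^{\times}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\tet}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\dg}{^{\dagger}}
\newcommand{\xa}{\xi_{\alpha,r}}
\newcommand{\xd}{\xi_{D,\phi}}
\newcommand{\ed}{e_{D,\phi}}
\newcommand{\fd}{f_{D,\phi}}
\newcommand{\od}{O_{D,\phi}}
\newcommand{\kd}{K_{D,\phi}}
\newcommand{\frob}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\scf}{scf}
\DeclareMathOperator{\tr}{Tr}
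\DeclareMathOperator*{\av}{\mathbf{E}}

\begin{document}

\title[A short proof of the Andr\'e--Neto theorem]{A short proof of the Andr\'e--Neto theorem on supercharacters of the classical unipotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $U$ be a Sylow $p$-subgroup of a finite group of type $B_n(q)$, $C_n(q)$ or $D_n(q)$ in odd characteristic $p$. We give a short, self-contained proof that the supercharacters and superclasses of Andr\'e and Neto form a supercharacter theory for $U$, and we compute the supercharacter values. A one-line matrix identity shows that the Cayley transform turns the convolution of superclass functions into additive convolution on the Lie algebra, and this yields the axioms. The independence of the entries of a unitriangular matrix then reduces the identification of the supercharacters to a single root, and their values to sums in at most two variables.
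\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

This paper gives a short proof of the main theorem of C.~Andr\'e and A.~M.~Neto in \cite{AN3}. It concerns a Sylow $p$-subgroup $U$ of a symplectic or split orthogonal group over $\fq$, where $q$ is any power of an odd prime $p$. In the terminology of P.~Diaconis and I.~M.~Isaacs \cite{DI}, a partition $\mathcal K$ of a finite group and a set $\mathcal X$ of its complex characters form a \emph{supercharacter theory} when:
\begin{enumerate}
\item[(S1)] $\mathcal K$ and $\mathcal X$ have the same cardinality;
\item[(S2)] each irreducible character occurs in exactly one member of $\mathcal X$;
\item[(S3)] each member of $\mathcal X$ is constant on each member of $\mathcal K$.
\end{enumerate}

The model for this notion is the theory of the unitriangular group $P = U_m(q)$, due to Andr\'e \cite{A} and N.~Yan \cite{Y}, whose superclasses are the sets $1+PaP$. For $U \leq P$, Andr\'e and Neto defined supercharacters as products of induced ``elementary characters'' \cite{AN1,AN2}. In \cite{AN3} they intersected the superclasses of $P$ with $U$, verified the three axioms, and found the supercharacter values. Their proof uses determinantal equations for the superclasses, the character theory of $P$, the results of \cite{AN1,AN2}, and a separate induction for the long roots of the symplectic group.

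Two more conceptual treatments followed, by S.~Andrews \cite{An} and by Andr\'e, P.~Freitas and Neto \cite{AFN}; Andrews's method is also the basis of A.~N.~Panov's work \cite{P} on parabolic subgroups. Both let $P$ act by congruence on the Lie algebra $\fru$ of $U$, sum the additive characters of $\fru$ over an orbit, and move the sum to $U$ by the Cayley transform $c$. The difficult point is that the resulting function is a character. Andrews attaches to every linear form a subalgebra, a subgroup and a linear character, and computes the induced character. Andr\'e, Freitas and Neto use the Glauberman correspondence and the supercharacter theory of $P$. One must then still match the outcome with the products of elementary characters. In \cite{An} the two theories are matched by comparing superclasses, which presupposes the theorem of \cite{AN3}.

Our proof keeps this framework and adds two observations. The first is the identity
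\begin{equation} \label{eq:key}
c(a)c(b)\inv - 1 = (1-a/2)\inv\,(a-b)\,(1+b/2)\inv .
\end{equation}
It shows that $c(a)c(b)\inv$ and $c(a-b)$ lie in the same superclass, so that superclass functions convolve as if $U$ were the abelian group $\fru$. The orbit sums are therefore $|U|$ times central idempotents, and hence are characters. This settles the difficult point with no subgroup, no induced character and no character correspondence. The second observation is that different roots of a basic set involve different rows of the acting matrix $g \in P$, so that averages over $P$ factor. Thus the comparison with the characters of Andr\'e and Neto is needed for one root only, and the values can be read off term by term. Beyond linear algebra, we use only the orthogonality relations and the formula for an induced character.

Several ingredients are not ours. The congruence action, the use of the Cayley transform and the orbit sums come from \cite{An,AFN}. Lemma~\ref{lem:normal} is the usual normal form (see \cite[Appendix~A]{DI}). Lemma~\ref{lem:parity} is the case of Glauberman's lemma used in \cite[Section~2]{AFN}. The passage from convolution to characters is the one behind A.~Hendrickson's correspondence between supercharacter theories and central Schur rings \cite{H}. The one-root computation in Proposition~\ref{prop:ident} adapts Andrews's factorization $P=HU$. Finally, \eqref{eq:key} is a form of the classical resolvent identity; only its use here appears to be new.

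The paper has the following plan. Section~\ref{sec:supchar} fixes the notation and defines the supercharacters, and Section~\ref{sec:supclass} shows that the superclasses partition $U$. The main theorem (Theorem~\ref{thm:main}) is proved in Section~\ref{sec:scf}. Section~\ref{sec:value} gives the supercharacter values and the factorization of superclasses, and Section~\ref{sec:table} records the orthogonality relations.

\section{Supercharacters} \label{sec:supchar}

Let $G$ be one of $Sp_{2n}(q)$, $O_{2n}(q)$, $O_{2n+1}(q)$, and let $m$ be the size of its matrices. Rows and columns are indexed by
$$1 \prec 2 \prec \cdots \prec n \prec 0 \prec -n \prec \cdots \prec -2 \prec -1,$$
with $0$ omitted when $m=2n$. The symbols $<$ and $\leq$ keep their usual meaning for integers. Put $s_k=-1$ if $G$ is symplectic and $k<0$, and $s_k=1$ otherwise. The rule
$$(b\dg)_{k,l} = s_k s_l\, b_{-l,-k}$$
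defines a trace-preserving involutive anti-automorphism of the matrix algebra, and $G=\{x : x\dg x=1\}$. We call a matrix $b$ \emph{skew} if $b\dg=-b$. Let $\frn$ be the algebra of strictly upper triangular matrices, and put
$$P=1+\frn, \qquad U=G\cap P, \qquad \fru=\{a\in\frn : a\dg=-a\}.$$
The group $P$ is stable under $\dagger$, and acts linearly on $\fru$ by $g\cdot a=gag\dg$. On $U$ this action is conjugation.

With the conventions $\eps_{-k}=-\eps_k$ and $\eps_0=0$, the positive roots are the $\eps_i-\eps_j$ with $1\leq i\leq n$ and $i\prec j\preceq -i$, where $j=-i$ is allowed only if $G$ is symplectic. We write such a root as $\alpha=(i,j)$, and put $\ce(\alpha)=\{(i,j),(-j,-i)\}$. In terms of matrix units, let $e_\alpha=e_{i,j}-e_{i,j}\dg$ if $j\neq -i$, and $e_\alpha=e_{i,-i}$ otherwise. These matrices form a basis of $\fru$, and the coefficient of $e_\alpha$ in $a\in\fru$ is $a_\alpha=a_{i,j}$.

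A set $D$ of positive roots is \emph{basic} if no two positions in $\ce(D)=\bigcup_{\alpha\in D}\ce(\alpha)$ share a row or a column. A \emph{basic pair} $(D,\phi)$ consists of a basic set, possibly empty, and a map $\phi\colon D\to\fqx$.

For a root $\alpha=(i,j)$, let $U_\alpha$ consist of the elements of $U$ which vanish at all positions in
$$Z(\alpha)=\{(i,k) : i\prec k\prec j,\ k>0\}\cup\{(-j,-k) : i\prec k\prec j,\ k\leq 0\}.$$
This combines the three cases of the definition in \cite[Section~2]{AN3}. In each row that it meets, $Z(\alpha)$ is an interval starting immediately to the right of the diagonal. Hence the elements of $\frn$ vanishing on $Z(\alpha)$ form a right ideal of $\frn$, and $U_\alpha$ is a subgroup. For $x,y\in U_\alpha$, the equation $y=(y\inv)\dg$ gives $y_{k,j}=0$ whenever $i\prec k\prec j$ and $k\leq0$, and so $(xy)_{i,j}=x_{i,j}+y_{i,j}$.

Fix a non-trivial additive character $\tet$ of $\fq$. For $r\in\fqx$, the formula $\lambda_{\alpha,r}(x)=\tet(rx_{i,j})$ thus defines a linear character of $U_\alpha$. The \emph{elementary characters} and the \emph{supercharacters} of $U$ are
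$$\xa=(\lambda_{\alpha,r})^U \qquad\text{and}\qquad \xd=\prod_{\alpha\in D}\xi_{\alpha,\phi(\alpha)},$$
where $(D,\phi)$ runs over the basic pairs.

\section{Superclasses} \label{sec:supclass}

For a basic pair $(D,\phi)$, put $\ed=\sum_{\alpha\in D}\phi(\alpha)e_\alpha$. As in \cite{AN3}, the \emph{superclass} $\kd$ and its counterpart in $\fru$ are
$$\kd=U\cap(1+P\ed P) \qquad\text{and}\qquad \od=\fru\cap P\ed P.$$
Clearly $\kd$ is a union of conjugacy classes. Call a matrix \emph{basic} if it has at most one non-zero entry in each row and each column. The basic matrices in $\fru$ are exactly the $\ed$.

\begin{lemma} \label{lem:normal}
For every $m\times m$ matrix $b$, the set $PbP$ contains exactly one basic matrix $w$. If $b$ is skew, then so is $w$.
\end{lemma}

\begin{proof}
Take the leftmost non-zero entry in the lowest non-zero row of $b$. Clear the rest of its column by left multiplication by $P$, and then the rest of its row by right multiplication. Repeating this with the higher rows gives a basic matrix.

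Suppose that $gw=w'h$, with $g,h\in P$ and $w,w'$ basic. If $w_{k,l}\neq0$, then $(w'h)_{k,l}=(gw)_{k,l}=w_{k,l}$, so row $k$ of $w'$ has its non-zero entry in a column $l'\preceq l$. By symmetry $l\preceq l'$. Hence $l'=l$ and $w'_{k,l}=w_{k,l}$, and by symmetry again $w=w'$. Finally, if $b$ is skew, then $-w\dg$ is a basic matrix in $PbP$, so it equals $w$.
\end{proof}

\begin{lemma} \label{lem:parity}
If $b$ and $b'\in PbP$ are skew, then $b'=gbg\dg$ for some $g\in P$.
\end{lemma}

\begin{proof}
The pairs $(g,h)$ with $gbh\dg=b'$ form a coset of a subgroup of $P\times P$, so their number is odd. Applying $\dagger$ shows that the involution $(g,h)\mapsto(h,g)$ permutes them. It therefore fixes one of them.
\end{proof}

The \emph{Cayley transform} $c(a)=(1-a/2)\inv(1+a/2)$ is a bijection from $\frn$ to $P$, with inverse $x\mapsto2(x-1)(x+1)\inv$. It commutes with $\dagger$ and with conjugation, and $c(-a)=c(a)\inv$. In particular, $c(\fru)=U$.

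\begin{theorem} \label{thm:classes}
The sets $\od$ are the distinct orbits of $P$ on $\fru$, and
\begin{equation} \label{eq:diff}
c(a)c(b)\inv\in\kd \iff a-b\in\od
\end{equation}
for all $a,b\in\fru$. In particular, $\kd=c(\od)$, and $U$ is the disjoint union of the non-empty sets $\kd$.
\end{theorem}

\begin{proof}
The first assertion follows from the two lemmas. Multiply the equation
$$(1+a/2)(1-b/2)-(1-a/2)(1+b/2)=a-b$$
by $(1-a/2)\inv$ on the left and by $(1+b/2)\inv$ on the right. This gives \eqref{eq:key}, and hence \eqref{eq:diff}. For the last assertion, take $b=0$.
\end{proof}

\section{Superclass functions} \label{sec:scf}

Let $\scf(U)$ be the space of complex functions on $U$ which are constant on every superclass. This section proves the main theorem (cf.\ \cite[Theorems~3.6, 4.1 and~4.7]{AN3}).

\begin{theorem}[Andr\'e--Neto] \label{thm:main}
The characters $\xd$, indexed by the basic pairs, form an orthogonal basis of $\scf(U)$. Together with the superclasses $\kd$, they form a supercharacter theory for $U$.
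\end{theorem}

We first obtain a supercharacter theory with the right superclasses, and then identify its characters. The group $P$ acts on the dual space $\fru^*$, and for each orbit $\Omega$ we define a function $\sigma_\Omega$ on $U$ by
$$\sigma_\Omega(c(a))=\sum_{f\in\Omega}\tet(f(a)) \qquad (a\in\fru).$$
The sum of all the $\sigma_\Omega$ is $|U|$ at the identity and $0$ elsewhere, so it is the regular character $\rho_U$. We write $(\zeta\star\zeta')(x)=\sum_{y\in U}\zeta(xy\inv)\zeta'(y)$ for convolution.

\begin{proposition} \label{prop:theory}
The functions $\sigma_\Omega$ form an orthogonal basis of $\scf(U)$. Moreover, there is a partition of $\irr(U)$ into sets $X_\Omega$ such that $\sigma_\Omega=\sum_{\chi\in X_\Omega}\chi(1)\chi$.
\end{proposition}

\begin{proof}
The characters $\tet\circ f$, for $f\in\fru^*$, form an orthonormal basis of the functions on $\fru$, and $P$ permutes them. Their orbit sums are therefore an orthogonal basis of the $P$-invariant functions. By Theorem~\ref{thm:classes}, this is the first assertion.

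By \eqref{eq:diff}, we have $\sigma_\Omega(c(a)c(b)\inv)=\sigma_\Omega(c(a-b))$. Hence
\begin{equation} \label{eq:conv}
\begin{split}
(\sigma_\Omega\star\sigma_{\Omega'})(c(a))
&=\sum_{f\in\Omega}\,\sum_{f'\in\Omega'}\,\sum_{b\in\fru}\tet\big(f(a-b)+f'(b)\big)\\
&=\delta_{\Omega,\Omega'}\,|U|\,\sigma_\Omega(c(a)).
\end{split}
\end{equation}
Expand the class function $\sigma_\Omega$ as $\sum_\chi t_{\Omega,\chi}\,\chi(1)\chi$. Irreducible characters satisfy $\chi\star\chi'=\delta_{\chi,\chi'}|U|\chi/\chi(1)$ (see \cite[Theorem~2.13]{I}), so \eqref{eq:conv} gives $t_{\Omega,\chi}^2=t_{\Omega,\chi}$. Also $\sum_\Omega t_{\Omega,\chi}=1$, because $\sum_\Omega\sigma_\Omega=\rho_U$. Thus, for each $\chi$, one coefficient $t_{\Omega,\chi}$ is $1$ and the others are $0$.
\end{proof}

\begin{remark}
This already shows that the $\sigma_\Omega$ and the superclasses satisfy (S1)--(S3). Apart from the labelling of the superclasses, only Lemma~\ref{lem:parity} and \eqref{eq:key} were used. The argument therefore applies to any finite nilpotent $\mathbb F_p$-algebra $\frn$ with an involution, the superclasses being the non-empty sets $U\cap(1+PaP)$. So it also proves the existence of the more general supercharacter theories of \cite{An,AFN}.
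\end{remark}

For a basic pair $(D,\phi)$, define $\fd\in\fru^*$ by $\fd(a)=\sum_{\alpha\in D}\phi(\alpha)a_\alpha$.

\begin{lemma} \label{lem:dual}
Each orbit of $P$ on $\fru^*$ contains exactly one of the forms $\fd$.
\end{lemma}

\begin{proof}
Any $f\in\fru^*$ can be written as $f(a)=\tr(ba)$. Replacing $b$ by $(b-b\dg)/2$, we may assume that $b$ is skew. By Lemmas \ref{lem:normal} and~\ref{lem:parity}, we have $b=gwg\dg$ with $g\in P$ and $w$ basic and skew. Then $f(a)=f_0(g\dg\cdot a)$, where $f_0(a)=\tr(wa)$. If $f_0(e_\alpha)\neq0$, then the transpose of $w$ is non-zero at one position of $\ce(\alpha)$, and hence at each. Such roots $\alpha$ therefore form a basic set, and $f_0$ is one of the $\fd$. Uniqueness follows by counting: the number of orbits is $\dim\scf(U)$, which is the number of basic pairs.
\end{proof}

We write $\av_{x\in X}$ for the average over a finite set $X$.

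\begin{proposition} \label{prop:ident}
For every basic pair $(D,\phi)$ and every $a\in\fru$,
\begin{equation} \label{eq:formula}
\xd(c(a))=\xd(1)\av_{g\in P}\tet\big(\fd(g\cdot a)\big).
\end{equation}
\end{proposition}

\begin{proof}
For $\alpha=(i,j)$, the entry $(gag\dg)_{i,j}$ depends only on rows $i$ and $-j$ of $g$, which are the rows met by $\ce(\alpha)$. Different roots of $D$ use disjoint sets of rows, and the rows of $g\in P$ vary independently. So both sides of \eqref{eq:formula} are products over $D$, and we may assume that $D=\{\alpha\}$ and $\phi(\alpha)=r$.

Let $\lambda^\circ$ be the extension of $\lambda_{\alpha,r}$ by zero to $U$, and put $x=c(a)$. We have $a=(x-1)(1-a/2)$, and vanishing on $Z(\alpha)$ defines a right ideal. Hence $x\in U_\alpha$ if and only if $a$ vanishes on $Z(\alpha)$. As $a$ is skew, this means that, for $i\prec k\prec j$,
\begin{equation} \label{eq:hook}
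a_{i,k}=0 \ \text{ if } k>0, \qquad a_{k,j}=0 \ \text{ if } k\leq0.
\end{equation}
In that case $((x-1)a)_{i,j}=0$, so $x_{i,j}=a_{i,j}$. Thus $\lambda^\circ(c(a))$ equals $\tet(ra_\alpha)$ if \eqref{eq:hook} holds, and $0$ otherwise.

Let $\bar g$ be the upper left block of $g$ on the non-negative indices. The map $g\mapsto\bar g$ is a homomorphism on $P$. It commutes with $c$ and $\bar\fru=\bar\frn$, so $\bar U=\bar P$. Let $H$ be the subgroup of those $h\in P$ for which $\bar h-1$ vanishes outside the position $(i,0)$; when $m=2n$, this means $\bar h=1$. Since $H$ contains the kernel of $g\mapsto\bar g$, we have $P=HU$.

For $h=1+b\in H$, we have $b_{i,k}=0$ if $k>0$, and $(b\dg)_{l,j}=\pm b_{-j,-l}=0$ if $l\leq0$. (Note that $-j\neq i$ when the index $0$ is present.) Since $a_{k,l}=0$ for $k\leq0<l$, it follows that $(bab\dg)_{i,j}=0$. Therefore
$$(h\cdot a)_\alpha=a_\alpha+\sum_{\substack{i\prec k\prec j\\ k\leq0}}b_{i,k}\,a_{k,j}+\sum_{\substack{i\prec k\prec j\\ k>0}}a_{i,k}\,(b\dg)_{k,j},$$
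and the entries of $b$ which appear here are unrestricted. If $j\neq-i$, the two sums involve different rows of $b$. If $j=-i$, they are equal, because $ab\dg=-(ba)\dg$ and $s_is_{-i}=-1$. In both cases, as $p$ is odd, their total is a linear form in $b$ which is zero exactly when \eqref{eq:hook} holds. Hence $\lambda^\circ(c(a))=\av_{h\in H}\tet(r(h\cdot a)_\alpha)$ for all $a\in\fru$. The formula for an induced character now gives
$$\frac{\xa(c(a))}{\xa(1)}=\av_{y\in U}\lambda^\circ(c(y\cdot a))=\av_{y\in U}\,\av_{h\in H}\tet\big(r(hy\cdot a)_\alpha\big).$$
Every element of $P$ is of the form $hy$ in exactly $|H\cap U|$ ways, so this is the required average over $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Formula \eqref{eq:formula} says that
\begin{equation} \label{eq:multiple}
\xd=\frac{\xd(1)}{|\Omega|}\,\sigma_\Omega,
\end{equation}
where $\Omega$ is the orbit of $\fd$. By Lemma~\ref{lem:dual}, each orbit arises from exactly one basic pair. The theorem now follows from Theorem~\ref{thm:classes} and Proposition~\ref{prop:theory}.
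\end{proof}

For the classical groups, \eqref{eq:multiple} shows a second time that $\sigma_\Omega$ is a multiple of a character. A reader who wants only Theorem~\ref{thm:main} may therefore skip the convolution step, and deduce (S2) from orthogonality and $\sum_\Omega\sigma_\Omega=\rho_U$.

\section{Supercharacter values} \label{sec:value}

We now evaluate \eqref{eq:formula}. Let $\eta$ be the quadratic character of $\fq$, with $\eta(0)=0$, and let $G(\eta,\tet)=\sum_{y\in\fq}\eta(y)\tet(y)$ be the Gauss sum. For $d\in\fqx$, averaging over $u,v\in\fq$ gives
\begin{equation} \label{eq:sums}
\av_u\tet(du)=0,\qquad \av_{u,v}\tet(duv)=\frac1q,\qquad \av_u\tet(du^2)=\frac{\eta(d)\,G(\eta,\tet)}{q}.
\end{equation}
The last equation holds because $u^2=y$ has $1+\eta(y)$ solutions.

Fix a basic pair $(D',\phi')$. Let $R(D')$ be the set of roots $(i,j)$ such that $\ce(D')$ contains no position $(i,k)$ or $(k,j)$ with $i\prec k\prec j$. For a root $\alpha=(i,j)$, let $t(\alpha)$ be the number of $(k,l)\in\ce(D')$ with $i\prec k\prec l\prec j$. If $j=-i$, let also $D'_0(\alpha)=\{(k,-k)\in D' : k>i\}$ and $t_0(\alpha)=|D'_0(\alpha)|$. For $r\in\fqx$, put
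$$\kappa(\alpha,r)=\begin{cases}
q^{-t(\alpha)}, & \text{if } j\neq-i,\\[1mm]
q^{-(t(\alpha)+t_0(\alpha))/2}\,G(\eta,\tet)^{t_0(\alpha)}\prod_{\beta\in D'_0(\alpha)}\eta(r\phi'(\beta)), & \text{if } j=-i.
\end{cases}$$

\begin{theorem} \label{thm:values}
Let $(D,\phi)$ be a basic pair, and let $z\in K_{D',\phi'}$. If $D\not\subseteq R(D')$, then $\xd(z)=0$. Otherwise,
$$\xd(z)=\xd(1)\prod_{\alpha\in D}\kappa(\alpha,\phi(\alpha))\prod_{\alpha\in D\cap D'}\tet(\phi(\alpha)\phi'(\alpha)).$$
\end{theorem}

\begin{proof}
It suffices to evaluate an elementary character $\xa$, with $\alpha=(i,j)$, at $c(a)$, where $a=e_{D',\phi'}$. For $g\in P$, put $u_k=g_{i,k}$ and $v_l=(g\dg)_{l,j}$, so that $u_i=v_j=1$. By \eqref{eq:formula},
$$\frac{\xa(c(a))}{\xa(1)}=\av_{g\in P}\ \prod_{(k,l)}\tet(r\,a_{k,l}\,u_kv_l),$$
where the product is over the $(k,l)\in\ce(D')$ with $i\preceq k\prec l\preceq j$.

Suppose that $j\neq-i$. The variables $u_k$ and $v_k$, for $i\prec k\prec j$, then range independently over $\fq$. Each occurs in at most one factor, because $D'$ is basic, so we may average the factors separately. The position $(i,j)$, if present, contributes $\tet(r\phi'(\alpha))$. By \eqref{eq:sums}, any other position in row $i$ or column $j$ contributes $0$, and each of the remaining $t(\alpha)$ positions contributes $q\inv$.

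Suppose that $j=-i$. Then $v_l=-s_lu_{-l}$, and the positions $(k,l)$ and $(-l,-k)$ give equal factors. Grouping by roots, each $\beta=(k,l)\in D'$ with $k\geq i$ gives $\tet(\pm2r\phi'(\beta)u_ku_{-l})$ if $l\neq-k$, and $\tet(r\phi'(\beta)u_k^2)$ if $l=-k$. Different roots again involve different variables. For $k=i$, the average is $\tet(r\phi'(\alpha))$ if $\beta=\alpha$, and $0$ otherwise. For $k>i$, there are $(t(\alpha)-t_0(\alpha))/2$ roots with $l\neq-k$, each contributing $q\inv$, while each $\beta\in D'_0(\alpha)$ contributes $q\inv\eta(r\phi'(\beta))G(\eta,\tet)$.
\end{proof}

This agrees with \cite[Propositions~5.1 and~5.2]{AN3}. It is \cite[Theorem~5.3]{AN3}, where the exponent of $q$ in the constant $c_{D,\phi}^{D',\phi'}$ must be read as a sum over the roots $2\eps_i\in D$ only.

The factorization of superclasses, deduced in \cite[Theorem~5.4]{AN3} from the values, follows directly from \eqref{eq:diff}. We write $K_{\alpha,r}$ and $O_{\alpha,r}$ when $D=\{\alpha\}$ and $\phi(\alpha)=r$.

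\begin{theorem}
For every basic pair, $\kd=\prod_{\alpha\in D}K_{\alpha,\phi(\alpha)}$, whatever the order of the factors.
\end{theorem}

\begin{proof}
By \eqref{eq:diff}, we have $K_{\alpha,r}\,c(S)=c(O_{\alpha,r}+S)$ for every subset $S\subseteq\fru$. So the product equals $c\big(\sum_{\alpha\in D}O_{\alpha,\phi(\alpha)}\big)$. For $\alpha=(i,j)$, the matrix $g\cdot e_\alpha$ depends only on columns $i$ and $-j$ of $g$. These columns can be chosen independently for the different $\alpha\in D$, and so $\sum_{\alpha\in D}O_{\alpha,\phi(\alpha)}=P\cdot\ed=\od$.
\end{proof}

\section{The supercharacter table} \label{sec:table}

The decomposition of the regular character and the orthogonality relations of \cite{AN3} are now a matter of normalization. We write $\xi(K)$ for the value of a supercharacter $\xi$ on a superclass $K$.

\begin{theorem}
Let $\xi,\xi'$ denote supercharacters and $K,K'$ superclasses of $U$. Then
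\begin{gather*}
\rho_U=\sum_\xi\frac{\xi(1)}{\frob{\xi}{\xi}}\,\xi, \qquad \xi\star\xi'=\delta_{\xi,\xi'}\,\frac{|U|\,\frob{\xi}{\xi}}{\xi(1)}\,\xi,\\
\sum_K\frac{|K|}{|U|}\,\xi(K)\overline{\xi'(K)}=\delta_{\xi,\xi'}\frob{\xi}{\xi}, \qquad \sum_\xi\frac{\xi(K)\overline{\xi(K')}}{\frob{\xi}{\xi}}=\delta_{K,K'}\frac{|U|}{|K|}.
\end{gather*}
In particular, convolution makes $\scf(U)$ a commutative semisimple algebra.
\end{theorem}

\begin{proof}
Since $\frob{\sigma_\Omega}{\sigma_\Omega}=|\Omega|$, equation \eqref{eq:multiple} gives $\sigma_\Omega=\xi(1)\xi/\frob{\xi}{\xi}$ for the supercharacter $\xi$ attached to $\Omega$. The first two formulas are thus $\sum_\Omega\sigma_\Omega=\rho_U$ and \eqref{eq:conv}, and the $\sigma_\Omega/|U|$ form a basis of orthogonal idempotents. The third formula is the orthogonality in Theorem~\ref{thm:main}. It says that the square matrix with entries $\xi(K)\sqrt{|K|/(|U|\frob{\xi}{\xi})}$ has orthonormal rows. Its columns are then orthonormal too, which is the fourth formula.
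\end{proof}

\end{document}
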